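# Existence range, speeds and stability of travelling bacterial clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Power, Knutsdottir, Edelstein-Keshet & Kolokolnikov (2026) found explicit travelling clusters for two fourth order PDE models of bacterial aggregation, with (I) directed motion or (II) biased sensing. We determine exactly when each PDE has a localized cluster, without assuming its shape. In Model I, clusters exist precisely when the uniform state is unstable, so they fill the reported "gap". Their speeds form an explicit interval, with one cluster for each speed. In Model II, the reported threshold is sharp. In both models the slowest cluster is spectrally stable in a weighted space. Under an explicit condition on its tails, the explicit cluster is also nonlinearly stable, and nearby solutions converge exponentially.

## 1. Introduction

Galante, Levy and coworkers [2, 3] described the aggregation of cyanobacteria by letting each cell step towards a randomly chosen neighbour. Chavy-Waddy and Kolokolnikov [4] reduced this description to a fourth order PDE and computed its stationary spike. Later studies of that drift-free equation treat weak solutions, steady states and their stability [5], as well as further closed-form solutions [6].

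Power et al. [1] added a transport velocity $v$ (Model I) or a sensing bias $r$ (Model II). A quadratic ansatz gave them a travelling cluster for $v<v_*$ and $|r|<r_*$. The uniform state is unstable for $v<v_c$ and $|r|<r_c$. Since $v_*<v_c$, they reported a gap in Model I with neither a stable uniform state nor a localized cluster, and left its nature open. Their evidence for the stability of clusters is numerical.

In this paper we drop the ansatz and prove the following.

- **(I)** For $v>0$, Model I has a localized cluster if and only if $v<v_c$. We find all of these clusters. The explicit one is the slowest up to a new threshold $v_\dagger<v_*$. Beyond it, the slowest cluster lies outside the ansatz, but its speed is still explicit.
- **(II)** Model II has a localized cluster if and only if the explicit one exists, and the explicit one is always the slowest.

We then prove spectral stability of the slowest cluster throughout both ranges, and nonlinear stability in part of them. All results concern the PDEs on the whole line. The few decimal values below are evaluations of formulas; we report no simulations.

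Several of our tools are classical. The change at $v_\dagger$ parallels the passage from pushed to pulled fronts, and our parabolic barrier is of the kind used by Hadeler and Rothe [7, 8]. The spectral argument combines Krein's oscillation theorem [9, 10] with exponential weights [11] and domain truncation (compare [12]). Total positivity was applied to self-adjoint solitary wave problems in [13]. The use of a weighted and an unweighted norm together follows [14].

## 2. Model I: clusters under directed motion

Let $a$, $b$ and $d$ be the random motility, the aggregation rate and the sensing radius. We measure length in bins, so $h=1$ in [1]. Put

$$W=b(d^3+2d^2+3d+1)-2a-v,\qquad N=b(2d+1)(d+1)^2,\qquad v_c=bd-2a,$$

and assume $W>0$, which makes the PDE parabolic. After time is rescaled by $W/24$, equation (2.5) of [1] reads

$$u_t+\Big(u_{xxx}-\alpha\frac{u_xu_{xx}}{u}+\gamma u_{xx}+\delta\frac{u_x^2}{u}+\sigma u_x+\beta u\Big)_x=0, \tag{1}$$

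$$\alpha=\frac NW,\quad \beta=\frac{24v}{W},\quad \gamma=\frac{4v}{W},\quad \delta=0,\quad \sigma=\frac{12(v_c-v)}{W}.$$

A speed $c$ in (1) equals $Wc/24$ in the original units. We keep $\delta$ because Model II has the same form. Until Theorem 3 we assume only

$$m:=\frac{\alpha-1}{2}>0,\qquad \gamma>\delta .$$

A *cluster* is a positive classical solution $U(y)$, $y=x-ct$, with $U\to0$ as $y\to\pm\infty$. We identify translates and positive multiples, and write $Z=U'/U$.

As in [1, 4], set $z=u_x/u$. The flux in (1) is then $uG[z]$, where

$$G[z]=z''+f(z)z'+g(z),$$

$$f(z)=2(1-m)z+\gamma,\qquad g(z)=\beta+\sigma z+(\gamma+\delta)z^2-2mz^3 .$$

For real $\xi$, define the quadratic

$$P_\xi(z)=\frac{g(\xi)-g(z)}{2(z-\xi)}=m(z^2+\xi z+\xi^2)-\frac{\gamma+\delta}{2}(z+\xi)-\frac\sigma2 .$$

Comparing the coefficients of $z'$ gives the factorization

$$G[z]-g(\xi)=\big(\partial+2(z-\xi)\big)\big(z'-P_\xi(z)\big)+(2+m)(\xi-z_0)z',\qquad z_0:=\frac{\delta-\gamma}{\alpha+3}<0. \tag{2}$$

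Write $P=P_{z_0}$, $c_0=g(z_0)$ and $q=z'-P(z)$. Then

$$G[z]-c_0=q'+2(z-z_0)q,\qquad P(0)=\frac{c_0-\beta}{2|z_0|}. \tag{3}$$

The ansatz of [1] is $q\equiv0$. It gives a cluster exactly when $c_0<\beta$. In that case $P$ has roots $z_R<0<z_L$, the speed is $c_0$, and

$$U=e^{(z_L+z_R)y/2}\,\operatorname{sech}^{1/m}\!\Big(\frac{m(z_L-z_R)y}{2}\Big). \tag{4}$$

**Lemma 1.** *Let $U$ be a cluster of speed $c$. Then $c<\beta$ and $G[Z]=c$. The cubic $g-c$ has real roots $z_1\le z_2<0<z_3$. We have $z_1\le Z\le z_3$, and $Z'$ is bounded. Finally, $q=Z'-P(Z)$ has everywhere the sign of $c-c_0$, and vanishes identically if $c=c_0$.*

*Proof.* One integration gives $G[Z]=c+K/U$ with $K$ constant. The reflection $x\to-x$ preserves the form of (1) and reverses the signs of $K$ and $Z$. Steps 1–3 do not use the sign of $\gamma-\delta$, so we may reflect in them. Let $F'=f$.

*Step 1.* Suppose that $G[z]\ge\bar c$ on $[y_1,\infty)$ and that $g<\bar c$ on $[z(y_1),\infty)$. We claim that $z'(y_1)<0$.

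Otherwise $z'>0$ for $y>y_1$, because $z''>0$ at each zero of $z'$. The derivative of $z'+F(z)$ has a positive lower bound, so $z\to\infty$. For small fixed $\epsilon$ and large $z$, we have $(z'-\epsilon z^2)'\ge mz^3$ whenever $z'\le\epsilon z^2$. Thus eventually $z'\ge\epsilon z^2$, and $z$ blows up at finite $y$, a contradiction.

The sign of $f$ played no role. The same hypotheses on $(-\infty,y_1]$ therefore give $z'(y_1)>0$.

*Step 2.* Suppose $K>0$. Since $K/U\to\infty$, Step 1 gives a half-line $y\le Y$ on which $Z'>0$ wherever $Z\ge-1$. If $Z<-1$ at some point of it, this persists to the left and $U$ is unbounded. So $Z$ is increasing and bounded on the half-line. But then $(Z'+F(Z))'\to+\infty$ forces $Z'\to-\infty$ as $y\to-\infty$, a contradiction. By reflection, $K=0$.

*Step 3.* If $Z$ exceeded the largest root of $g-c$ at some point, Step 1 would give both signs for $Z'$ there. By reflection, $Z$ also stays above the smallest root. Since $Z$ takes both signs, there are three real roots, with $z_1<0<z_3$. The function $Z'+F(Z)$ is Lipschitz and has bounded averages over unit intervals. Hence $Z'$ and $Z''$ are bounded.

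*Step 4.* Multiplying $G[Z]=c$ by $U^2$ gives

$$(\beta-c)U^2-(\gamma-\delta)U'^2=-\Big(UU''-\tfrac{1+\alpha}{2}U'^2+\gamma UU'+\tfrac\sigma2U^2\Big)' .$$

The bracket tends to zero at both ends, so $c<\beta=g(0)$. It follows that $z_2<0$.

*Step 5.* Let $V=U^2e^{-2z_0y}$. By (3), $(Vq)'=(c-c_0)V$. Since $z_0<0$, we have $Vq\to0$ as $y\to-\infty$. This gives the sign of $q$. ∎

When $g$ has a local minimum, denote its location by $z_-$ and put

$$c_{\min}=g\big(\max(z_0,z_-)\big). \tag{5}$$

**Proposition 2.** *A cluster exists if and only if $z_-$ exists, $z_-<0$ and $c_{\min}<\beta$. In that case all speeds lie in $[c_{\min},\beta)$. Exactly one cluster has speed $c_{\min}$, and it satisfies $Z'<0$. It is given by (4) if and only if $z_0\ge z_-$.*

*Proof. Necessity.* By Lemma 1, $z_-\in[z_1,z_2]$ and $g(z_-)\le c<\beta$. It remains to exclude $c<c_0$ when $z_0>z_-$.

In that case $g(z_0)>c$ forces $z_0>z_2$. The definition of $P$ then gives $P<0$ on $[z_1,z_2]$. Let $\underline z=\inf Z<0$. Minimizing $Z+\epsilon y^2$ and letting $\epsilon\to0$ yields points along which $Z\to\underline z$, $Z'\to0$ and $\liminf Z''\ge0$. Hence $g(\underline z)\le c$, so $\underline z\in[z_1,z_2]$. But $Z'<P(Z)$ by Lemma 1, so $P(\underline z)\ge0$. This is a contradiction.

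*A monotone cluster.* Suppose that the roots of $g-c$ satisfy

$$z_0\le z_1\le z_2<0<z_3. \tag{6}$$

In the $(Z,Z')$ plane, $(z_3,0)$ is a saddle. Let $\Gamma$ be the branch of its unstable manifold that enters $Z<z_3$. Put $q_1=Z'-m(Z-z_2)(Z-z_3)$. Identity (2) with $\xi=z_1$ gives

$$q_1'+2(Z-z_1)q_1=-(2+m)(z_1-z_0)Z'.$$

The right side is nonnegative while $Z'<0$. The integrating factor tends to zero at $-\infty$, so $q_1\ge0$ on this part of $\Gamma$. Therefore $Z$ cannot reach $z_2$ at finite $y$. Nor can $Z'$ return to zero, since at such a point $Z''=c-g(Z)<0$. So $Z$ decreases from $z_3$ to $z_2$, and $U=\exp\int Z$ is a cluster.

*The slowest cluster.* If $z_0\ge z_-$, then $c_{\min}=c_0<\beta$. The cluster (4) exists, and it is the only one of this speed by Lemma 1.

If $z_0<z_-$, then (6) holds at $c=g(z_-)<c_0$, with $z_1=z_2=z_-$. So $\Gamma$ gives a cluster. For any cluster of this speed, $z_-\le Z\le z_3$, and $Z''<0$ at each critical point of $Z$. Thus $Z$ is monotone near $-\infty$ and tends to an equilibrium. This equilibrium is $z_3$, because $U\to0$. The orbit is therefore $\Gamma$. ∎

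For Model I we can now list every cluster.

**Theorem 3.** *Consider Model I with $v>0$. There is no cluster if $v\ge v_c$. If $v<v_c$, there is exactly one cluster for each $c\in[c_{\min},\beta)$, and there are no others. Let $v_\dagger$ be the unique root in $(0,v_c)$ of*

$$3(v_c-v)(N+3W)^2=4v^2(5N+3W). \tag{7}$$

*For $v\le v_\dagger$, the slowest cluster is (4). For $v_\dagger<v<v_c$ it is not, and*

$$c_{\min}=\beta+\frac{z_-(2\sigma+\gamma z_-)}{3},\qquad z_-=\frac{\gamma-\sqrt{\gamma^2+6m\sigma}}{6m}. \tag{8}$$

*Proof.* If $v\ge v_c$, then $\sigma\le0$ and $g>\beta$ on $z<0$. Lemma 1 excludes clusters.

Let $v<v_c$. Then $z_-<0$ and $g$ increases on $[z_-,0]$, so $c_{\min}<\beta$. Moreover $z_0\ge z_-$ if and only if $g'(z_0)\ge0$, that is,

$$(\alpha+3)^2\sigma\ge(5\alpha+3)\gamma^2. \tag{9}$$

Equality in (9) is (7). The root is unique because $v^2(5N+3W)/(N+3W)^2$ increases with $v$. Formula (8) follows from $g'(z_-)=0$.

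Next, $W>b(d^3+2d^2+2d+1)>N/3$, so $m<1$. Thus $f$ is increasing, and

$$f(z_0)=-P'(z_0)=\gamma/2-3mz_0>0.$$

Fix $c\in[c_{\min},\beta)$. The case $c=c_0$ is settled by (4) and Lemma 1. In the other cases we show that $\Gamma$ is a cluster, and that any cluster tends to an equilibrium as $y\to-\infty$. That equilibrium must be $z_3$, which gives uniqueness.

*Case $c<c_0$.* Here $z_0<z_-$ and (6) holds, so $\Gamma$ is a cluster. Any cluster has $Z\ge z_1>z_0$, and hence $f(Z)>0$. The energy $\frac12Z'^2+\int^Z(g-c)$ has derivative $-f(Z)Z'^2$. The invariance principle gives convergence to an equilibrium as $y\to-\infty$.

*Case $c>c_0$.* Now $z_1<z_0<z_2<0<z_3$. We use the system

$$Z'=P(Z)+q,\qquad q'=c-c_0-2(Z-z_0)q. \tag{10}$$

The half-plane $q>0$ is forward invariant. It contains the equilibria over $z_2$ and $z_3$, but not the one over $z_1$. In it, the vector field multiplied by $q^{m-1}$ has divergence

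$$q^{m-1}\Big(P'(z_0)-\frac{(1-m)(c-c_0)}{q}\Big)<0. \tag{11}$$

So $q>0$ contains no periodic orbit and no closed chain of connecting orbits. A compact limit set in $q\ge0$ avoids the line $q=0$, which the flow crosses transversally. By the Poincaré–Bendixson theorem, such a set is a single equilibrium. Every cluster lies in $q>0$, so it converges as $y\to-\infty$.

The branch $\Gamma$ also lies in $q>0$. It stays in $Z>z_R$, because $Z'=q>0$ on $Z=z_R$. Suppose that it returned to $Z=z_3$. It would then enclose a region together with a segment of that line, across which the flow points outward. This contradicts (11). So $Z$ is bounded along $\Gamma$, and $Z'$ is bounded as in Step 3. Hence $\Gamma$ converges to an equilibrium. It is not a homoclinic loop, so $Z\to z_2<0$. ∎

The threshold $v_*$ of [1] is defined by $P(0)=0$, that is, $(\alpha+3)^2\sigma=2(\alpha+1)\gamma^2$. Comparison with (9) shows that $v_\dagger<v_*<v_c$. Thus $v_*$ marks the end of formula (4), but clusters persist beyond it. For the example $a=d=1$, $b=5$ of [1], equation (7) becomes $9(3-v)(53-v)^2=4v^2(133-v)$. This gives

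$$v_\dagger\approx2.818,\qquad v_*\approx2.910,\qquad v_c=3.$$

The clusters in the gap are broad. For $v\ge v_\dagger$, every cluster has $Z(+\infty)=z_2\ge z_-$. Since $g'(z_-)=0$ gives $2\gamma|z_-|<\sigma$, the front decays over a length of at least

$$\frac1{|z_-|}>\frac{2v}{3(v_c-v)} .$$

In the example, $1/|z_-|\approx43$ bins at $v=2.95$.

We can also explain why [1] found the speed to be so close to $v$. For $z<0$ we have $g(z)>\beta+\sigma z$, so $c_{\min}>\beta+\sigma z_0$. Every cluster therefore has an original speed $\hat c=Wc/24$ with

$$0<1-\frac{\hat c}{v}<\frac{2(v_c-v)}{N+3W}.$$

For $d=1$ the right side is always below $2/33$. In the example it is below $6/159$.

## 3. Model II: clusters under biased aggregation

Here $d=1$, and by reflection we may take $r>0$. Put $W=7b-2a$ and assume $W>0$. After time is rescaled by $W/24$, equation (3.25) of [1] is (1) with

$$\alpha=\frac{12b}{W},\quad\beta=\frac{24br}{W},\quad\gamma=\frac{4br}{W},\quad\delta=-6\gamma,\quad\sigma=\frac{12(b-2a-2br^2)}{W}.$$

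Again $m>0$ and $\gamma>\delta$, so Lemma 1 and Proposition 2 apply.

**Theorem 4.** *Model II has a cluster if and only if $b>2a$ and $r<r_*$, where*

$$r_*^2=\frac{27(b-2a)(11b-2a)^2}{2b(108a^2-572ab+1447b^2)}.$$

*In that case every speed lies in $[c_0,\beta)$, and (4) is the only cluster of speed $c_0$.*

*Proof.* The quadratic $(g(z)-\beta)/z=\sigma-5\gamma z-2mz^2$ has discriminant

$$W^{-2}\big[400b^2r^2+48(2a+5b)(b-2a-2br^2)\big].$$

This is negative when $b\le2a$. Then $g>\beta$ on $z<0$, and there is no cluster.

If $b>2a$, then $m<1/2$. Hence $z_0=-7\gamma/(4+2m)$ lies to the right of the inflection point $-5\gamma/(6m)$ of $g$. So $z_0>z_-$ whenever $z_-$ exists, and $c_{\min}=c_0$. By Proposition 2 and (3), a cluster exists exactly when $P(0)<0$. Substitution gives

$$P(0)=\frac{4b(108a^2-572ab+1447b^2)r^2}{9W(11b-2a)^2}-\frac{6(b-2a)}{W},$$

which is the coefficient $A_0$ of [1]. It is negative exactly when $r<r_*$. ∎

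## 4. Stability of the slowest cluster

In the frame $y=x-ct$, the function $\phi=\log u$ satisfies

$$\phi_t=-\Phi,\qquad \Phi=(\partial+z)(G[z]-c),\qquad z=\phi_y. \tag{12}$$

Linearizing at a cluster gives $\psi_t=\mathcal L\psi$, with

$$-\mathcal L=(\partial+Z)\big(\partial^2+f(Z)\partial+f'Z'+g'(Z)\big)\partial .$$

The middle factor annihilates $Z'$. When $Z'<0$, it therefore equals $(\partial+f(Z)+Z''/Z')(\partial-Z''/Z')$. So $-\mathcal L$ is a product of four real first order operators, and the following classical result becomes available.

**Krein's theorem** ([9]; see also [10, Ch. 10]). *Let $\tau_1,\dots,\tau_4$ be smooth real functions on a compact interval. All eigenvalues of $(\partial+\tau_4)\cdots(\partial+\tau_1)$, with boundary conditions $\chi=\chi'=0$ at both ends, are real and positive.*

The theorem is usually stated with positive weights between the derivatives. The two forms agree because $\partial+\tau=e^{-\int\tau}\,\partial\,e^{\int\tau}$. We first transfer it to the line.

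**Lemma 5.** *Let $\mathcal A=\partial^4+\sum_{j\le3}e_j(y)\partial^j$ be a product of four operators $\partial+\tau_i$, with $\tau_i$ smooth and real. Suppose that the $e_j$ have limits at $\pm\infty$ and that their derivatives tend to zero. Suppose also that the limiting symbols satisfy $\operatorname{Re}p_\pm(ik)\ge\theta$ for all real $k$. Then the $L^2(\mathbb R)$ spectrum of $\mathcal A$ in $\operatorname{Re}\mu<\theta$ is a discrete set of real nonnegative eigenvalues.*

*Proof.* Fix $\theta'<\theta$. Integration by parts writes $\operatorname{Re}\langle\mathcal A\chi,\chi\rangle$ as $\int(|\chi''|^2+E_1|\chi'|^2+E_0|\chi|^2)$, where $k^4+E_1k^2+E_0\to\operatorname{Re}p_\pm(ik)$ at the two ends. Take a slowly varying quadratic partition of unity with three pieces. Apply Plancherel's theorem on the outer pieces and Gårding's inequality on the middle one. This gives $\epsilon,C>0$ and the indicator function $\mathbf 1$ of a bounded interval such that

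$$\operatorname{Re}\langle(\mathcal A+C\mathbf 1)\chi,\chi\rangle\ge\theta'\|\chi\|^2+\epsilon\|\chi\|_{H^2}^2 .$$

For $\operatorname{Re}\mu<\theta'$, the Lax–Milgram lemma then inverts $\mathcal A+C\mathbf 1-\mu$ on $H^2(\mathbb R)$ and on each $H_0^2(-n,n)$. Call the inverses $S(\mu)$ and $S_n(\mu)$. Set $T=C\mathbf 1S\mathbf 1$ and $T_n=C\mathbf 1S_n\mathbf 1$. These are compact operators on $L^2$, holomorphic in $\mu$.

The spectrum of $\mathcal A$ in this half-plane is the set where $1-T(\mu)$ is not invertible. The same holds for the problem on $(-n,n)$ and $T_n$. Since $T(\mu)\to0$ as $\mu\to-\infty$, the analytic Fredholm theorem shows that this set consists of isolated eigenvalues.

By Céa's lemma, $S_n\to S$ strongly as maps from $H^{-2}$ to $H^2$. Since $\mathbf 1:L^2\to H^{-2}$ is compact, $T_n\to T$ in norm. The convergence is locally uniform in $\mu$, because the $T_n$ are uniformly bounded and holomorphic.

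Suppose $\mu_0\notin[0,\infty)$ is an eigenvalue. Choose a small closed disc about $\mu_0$ that misses $[0,\infty)$ and all other eigenvalues. On its boundary, $(1-T_n)^{-1}$ is bounded uniformly for large $n$. By Krein's theorem it is holomorphic inside, so the maximum principle bounds it at $\mu_0$. Hence $1-T(\mu_0)$ is invertible, a contradiction. ∎

For the slowest cluster, write $z_L=Z(-\infty)$ and $z_R=Z(+\infty)$. The limiting symbols of $-\mathcal L$ are $p_{z_L}$ and $p_{z_R}$, where

$$p_z(\nu)=\nu(\nu+z)\big(\nu^2+f(z)\nu+g'(z)\big).$$

Each has four real roots.

- At $z_L$ we have $g'<0$. Two roots are negative, one is zero and one is positive.
- If $z_0>z_-$, then $z_R<z_0$ and $g'(z_R)<0$. One root is negative, one is zero and two are positive.
- If $z_0\le z_-$, then $z_R=z_-$, and the roots are $-f(z_-)$, $0$, $0$, $|z_-|$. Here $f(z_-)\ge-P_{z_-}'(z_-)>0$ by (2).

Let $\eta_L<0\le\eta_R$ be the middle critical points of the two quartics. Choose a smooth positive weight $w$ equal to $e^{-\eta_Ly}$ near $-\infty$ and to $e^{-\eta_Ry}$ near $+\infty$. This weight is bounded, so the space $L^2_w=\{\psi:w\psi\in L^2\}$ contains all of $L^2$.

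**Theorem 6.** *For the slowest cluster of either model, the spectrum of $\mathcal L$ in $L^2_w$ lies in $\operatorname{Re}\lambda\le0$. Suppose that $z_0>z_-$, which holds for $v<v_\dagger$ in Model I and always in Model II. Then for some $\omega>0$ the only spectrum in $\operatorname{Re}\lambda>-\omega$ is $\lambda=0$. Its generalized eigenspace is spanned by $1$ and $Z$, which correspond to changes of mass and position.*

*Proof.* Conjugation by $w$ preserves the product form and replaces each symbol by $p(\eta+\cdot)$. We have

$$\operatorname{Re}p(\eta+ik)=k^4-\tfrac12p''(\eta)k^2+p(\eta). \tag{13}$$

At the middle critical point, $p''(\eta)\le0\le p(\eta)$. Moreover $p(\eta)>0$ at both ends if $z_0>z_-$. Lemma 5 gives everything except the eigenspace.

For $z_0>z_-$, equation (3) gives $-\mathcal L=M_2M_1$, where

$$M_1=(\partial-P'(Z))\partial,\qquad M_2=(\partial+Z)\big(\partial+2(Z-z_0)\big).$$

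The kernel of $M_1$ is $\operatorname{span}\{1,Z\}$. We claim:

$$M_2\chi\in\operatorname{span}\{1,Z\}\ \text{ and }\ w\chi,\ w\chi'\ \text{bounded}\quad\Longrightarrow\quad\chi=0. \tag{14}$$

To prove this we use only that $\eta_L$ and $\eta_R$ lie strictly between the two middle roots of their quartics. Those quartics have $-z$ and $-2(z-z_0)$ among their roots. Consequently $U/w$ and $V/w$ decay exponentially at both ends, where $V=U^2e^{-2z_0y}$.

Put $R=\chi'+2(Z-z_0)\chi$. The hypothesis says that $(UR)'=k_1U+k_2U'$ for some constants $k_1,k_2$. Integrating over the line gives $k_1=0$, and then $R=k_2$. Thus $(V\chi)'=k_2V$. A second integration gives $k_2=0$, and then $\chi=0$.

Applying (14) to $\chi=M_1\psi$ shows that $\mathcal L\psi\in\operatorname{span}\{1,Z\}$ implies $\psi\in\operatorname{span}\{1,Z\}$. ∎

For the nonlinear problem we also need the tails to damp long waves. Their effective diffusivity is

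$$D(z)=-\tfrac12p_z''(0)=-g'(z)-zf(z)=(8m-2)z^2-(3\gamma+2\delta)z-\sigma .$$

In the next theorem we allow $\gamma=\delta$, which includes the stationary spike.

**Theorem 7.** *Suppose that the roots of $P$ satisfy $z_R<z_0\le0<z_L$, and that*

$$D(z_L)>0,\qquad D(z_R)>0. \tag{15}$$

*Let $U$ be given by (4). There are $\epsilon_0,\omega,C>0$ with the following property. If $u_0>0$ and $\epsilon:=\|u_0'/u_0-Z\|_{H^4}\le\epsilon_0$, then (1) has a global positive solution with data $u_0$. In the frame of speed $c_0$, it satisfies*

$$\|z(t)-Z\|_{H^4}\le C\sqrt\epsilon,\qquad \|u(t)-kU(\cdot-s_\infty)\|_{L^1\cap L^\infty}\le C\,u_0(0)\,\epsilon\,e^{-\omega t},$$

*for some shift $s_\infty$. The constant $k$ is determined by the mass of $u_0$.*

*Proof.* The difference $\zeta=z-Z$ solves

$$\zeta_t+\zeta_{yyyy}=\mathcal N(y,\zeta,\zeta_y,\zeta_{yy},\zeta_{yyy}).$$

Here $\mathcal N$ is a polynomial without constant term, whose coefficients are bounded with all derivatives. It is locally Lipschitz from $H^4$ to $H^1$. Standard semilinear theory [15] gives a unique local solution in $H^4$, smooth for $t>0$, which continues while its norm is bounded. We recover $u>0$ from (12).

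We work on the maximal interval on which $\|\zeta\|_{H^4}\le\kappa$. The small constant $\kappa$ is independent of $\epsilon$.

*Step 1: weighted decay.* By (3) and (12), $q=z_y-P(z)$ satisfies exactly

$$q_t=-\mathcal M[z]q,\qquad \mathcal M[z]=(\partial-P'(z))\,\partial\,(\partial+z)\big(\partial+2(z-z_0)\big).$$

The operator $\mathcal M[Z]=M_1M_2$ has limiting symbols $p_{z_L}$ and $p_{z_R}$. From now on take $w=\operatorname{sech}\eta y$, with

$$0<2\eta<\min\{z_L,\ z_0-z_R,\ m(z_L-z_R)\}.$$

The derivative $p_z'(0)=zg'(z)$ is positive at $z_R$ and negative at $z_L$. By (13) and (15), for small $\eta$ Lemma 5 applies to $\mathcal A=w\mathcal M[Z]w^{-1}$ with some $\theta>0$. By (14), zero is not an eigenvalue.

Hence the sectorial operator $\mathcal A$ has its spectrum in $\operatorname{Re}\mu>3\omega$ for some $\omega>0$. It follows that

$$\|e^{-t\mathcal A}\|_{H^3\to H^3}\le Ce^{-2\omega t},\qquad \|e^{-t\mathcal A}\|_{L^2\to H^3}\le Ct^{-3/4}e^{-2\omega t}.$$

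The difference $\mathcal M[z]-\mathcal M[Z]$ has order at most three, and its coefficients are bounded by $C\|\zeta\|_{W^{3,\infty}}\le C\kappa$. Also $\|q(0)\|_{H^3}\le C\epsilon$. For small $\kappa$, Duhamel's formula gives

$$\|wq\|_{H^3}+\|w\Phi\|_{H^1}\le C\epsilon e^{-\omega t}. \tag{16}$$

*Step 2: the $L^2$ bound.* Since $\zeta_t=-\Phi_y$,

$$\tfrac12\tfrac{d}{dt}\|\zeta\|^2=I[z]-\int Z'\Phi,\qquad I[z]:=\int z_y\Phi .$$

The function $Z'$ decays at rate $m(z_L-z_R)$, so the last integral is $O(\epsilon e^{-\omega t})$ by (16). Expanding $\Phi$ and integrating by parts gives

$$I[z]=-\int z_{yy}^2+\big(\tfrac12-m\big)\int z_y^3-\int D(z)z_y^2+\int_{z_L}^{z_R}\xi\,(g(\xi)-c_0)\,d\xi .$$

The last term is a constant, and $I$ vanishes on every translate $Z_s=Z(\cdot-s)$.

At each time choose $s=O(\kappa)$ so that $Z_s(0)=z(0,t)$. Then $\tilde\zeta=z-Z_s$ solves

$$\tilde\zeta_y=m(z+Z_s-z_L-z_R)\tilde\zeta+q,\qquad\tilde\zeta(0)=0.$$

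The coefficient is uniformly negative for large positive $y$, and uniformly positive for large negative $y$. Also $w$ decreases away from the origin. Variation of constants and Young's inequality therefore give

$$\|w\tilde\zeta\|+\|w\tilde\zeta_y\|\le C\|wq\|.$$

Now expand $I[z]=I[Z_s+\tilde\zeta]-I[Z_s]$:

$$I[z]=-\int\tilde\zeta_{yy}^2-\int\Big(D(z)-\big(\tfrac12-m\big)\tilde\zeta_y\Big)\tilde\zeta_y^2+E .$$

After one integration by parts, every term of $E$ contains a derivative of $Z_s$ and a factor $\tilde\zeta$ or $\tilde\zeta_y$. Thus $|E|\le C\|wq\|$.

By (15), for small $\kappa$ the bracket is positive outside a fixed bounded interval. That interval contributes at most $C\|wq\|$. Hence $\frac{d}{dt}\|\zeta\|^2\le C\epsilon e^{-\omega t}$, and so $\|\zeta\|^2\le C\epsilon$.

*Step 3: global existence.* While $\|\zeta\|_{H^4}\le1$, product estimates give $\|\mathcal N\|_{H^2}\le C\|\zeta\|_{H^5}$. By interpolation,

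$$\tfrac12\tfrac{d}{dt}\|\zeta\|_{H^4}^2\le-\|\zeta_{yy}\|_{H^4}^2+C\|\zeta\|_{H^5}\|\zeta\|_{H^6}\le-\|\zeta\|_{H^4}^2+C\|\zeta\|^2 .$$

Thus $\|\zeta\|_{H^4}^2\le C\epsilon$. For small $\epsilon_0$ this is less than $\kappa^2/4$, so the solution and all the estimates extend to every $t\ge0$.

*Step 4: convergence.* By (12) and (16), $\phi$ has a limit $\phi_\infty$, with

$$|\phi-\phi_\infty|\le C\epsilon e^{-\omega t+\eta|y|}.$$

The derivative of the limit solves $z'=P(z)$ and is uniformly close to $Z$. So $e^{\phi_\infty}=kU(\cdot-s_\infty)$. Since $|\zeta|\le C\kappa$, both $u$ and $e^{\phi_\infty}$ are at most $Cu_0(0)e^{-2\eta|y|}$. Therefore

$$|u-e^{\phi_\infty}|\le Cu_0(0)\,\epsilon\,e^{-\omega t-\eta|y|}.$$

Conservation of mass determines $k$. ∎

Condition (15) is close to necessary in this topology. If $D<0$ at either end, the unweighted spectrum contains the curve $-p_z(ik)$. Its real part $-Dk^2-k^4$ is then positive for small $k$.

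Without bias, $D(z_L)=D(z_R)=\sigma(3m-1)/m$, which is positive when $\alpha>5/3$. This always holds in the models, because

$$3N-5W>b(d^3+5d^2-3d-2)>0.$$

So whenever $bd>2a$, Theorem 7 applies for all sufficiently small $v$ or $r$. It also applies well beyond that range.

- In Model I with $a=d=1$, $b=5$ and $v=2$, we have $D(z)=(54z^2-24z-12)/31$, $z_L\approx0.815$ and $z_R\approx-0.487$. Condition (15) holds.
- In Model II, take $r=r_c$, so that $\sigma=0$, and let $b\downarrow2a$. Then $m\to1/2$, $z_{L,R}/\gamma\to(-9\pm\sqrt{207})/5$, and $D/\gamma^2$ tends to $2(z/\gamma)^2+9z/\gamma$. This is positive at both limits. By continuity, the cluster is nonlinearly stable in an open part of the band $r_c<r<r_*$, where the uniform state is linearly stable.

## 5. Discussion

We have replaced the existence conditions obtained from an ansatz in [1] by necessary and sufficient ones. One comparison, between $z_0$ and $z_-$, accounts for the difference between the two models.

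In Model II, $z_0$ always lies to the right of $z_-$, and clusters disappear together with formula (4). In Model I, $z_0$ crosses $z_-$ at $v_\dagger$. From there on, the minimal speed is the local minimum of the relation $c=g(z)$ satisfied by the exponential solutions $e^{z(x-ct)}$, as for a pulled front. These clusters persist up to $v_c$, and their fronts lengthen without bound.

This suggests an explanation for the domain-filling profiles that [1] observed in the gap. The decay length there is tens of bins or more, while Figures 3 and 5 of [1] use a domain of 100 bins. We have not proved that periodic waves, or solutions with general initial data, select the slowest cluster.

Three further questions remain. We have not determined which speeds above $c_0$ occur in Model II. Nonlinear stability is open when (15) fails, as it does near $v_\dagger$ for $d=1$: there $D(z_L)$ has the sign of $11m^2-4<0$, and we have only the weighted linear result of Theorem 6. Finally, the PDEs are truncated expansions of lattice models, and our theorems do not cover the lattices themselves.
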